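\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ibb}{\mathbb{I}}
\newcommand{\Jbb}{\mathbb{J}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
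\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\dpr}[1]{\langle #1\rangle}
\newcommand{\proofstep}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Diss}{Diss}

\begin{document}

\title{Two-speed solutions by steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rindler, Schwarzacher and Vel\'azquez on the existence of two-speed solutions to non-convex rate-independent systems. The graph of the solution is constructed as a curve whose velocity maximizes a concave function over a unit ball. The maximal value $\eps$ obeys a differential identity, which yields the regularity estimates and shows that $\eps$ is continuous. The intervals on which $\eps>0$ are the fast transients, and Lebesgue measure on $\{\eps=0\}$ is the slow time. The proof needs one ordinary differential equation and one passage to the limit. The same construction gives the solution in the original time scale and its parabolic approximation.
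\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A model for a medium with dry friction and a small viscosity $\lambda>0$ is
\begin{equation}\label{eq:model}
  \lambda\dot u_\lambda+\frac{\dot u_\lambda}{\abs{\dot u_\lambda}}-\Delta u_\lambda+\DD W_0(u_\lambda)=f,
  \qquad u_\lambda\colon[0,T]\times\Omega\to\R^m .
\end{equation}
If $W_0$ has several wells, the solution can fall from one of them into another within a time of order $\lambda$. These falls become jumps as $\lambda\downarrow0$. The equation with $\lambda=0$ does not say where a jump ends or how much energy it costs.

Energetic solutions~\cite{MT} decide both questions by global minimization. The vanishing-viscosity method retains the dynamics of~\eqref{eq:model} instead. Efendiev and Mielke~\cite{EM} carried it out in finite dimensions by parametrizing the graph by arclength, and Mielke and Zelik~\cite{MZ} treated parabolic systems such as~\eqref{eq:model}. Mielke, Rossi and Savar\'e~\cite{MRS12,MRS16} developed the general theory of balanced viscosity solutions, whose jump paths split into sliding and viscous pieces.

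Rindler, Schwarzacher and Vel\'azquez~\cite{RSV} proved that, after a change of the slow time, there is a \emph{two-speed solution}. It is a strong solution at almost every time, each jump consists of countably many solutions of~\eqref{eq:model} with $\lambda=1$ and frozen load, and the energy balance is exact. Their proof smooths the friction, solves the viscous problem, extracts the transients one at a time according to their size, and diagonalizes over a family of time changes. An oscillation lemma and a maximal function argument then restore the equation and the energy equality.

We prove this theorem without any of those steps. Let $\sigma=\Delta z-\DD W_0(z)+f(\tau)$ be the force at time $\tau$ and state $z$, and let $\Rcal_1$ be the friction potential. We look for a curve $s\mapsto(\tau(s),z(s))$ whose velocity attains the maximum in
\begin{equation}\label{eq:max}
  \eps:=\max\bigl\{\lambda a+\dpr{\sigma,y}-\Rcal_1(y)\;:\;a^2+\norm{y}_{\Lrm^2}^2\le1\bigr\}.
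\end{equation}
In a Galerkin space and with $\lambda>0$, this is an ordinary differential equation with a bounded continuous right-hand side. The condition of being a maximizer survives weak limits, so we can remove the Galerkin approximation and the viscosity together. The derivative of a maximum is found by freezing the maximizer, which gives
\begin{equation}\label{eq:envelope}
  \eps'=\dpr{\sigma',z'}\le C-\norm{\nabla z'}_{\Lrm^2}^2 .
\end{equation}
This holds for the approximations, where it provides compactness. It also holds for the limit, where it shows that $\eps$ is continuous. The transients are then simply the components of the open set $\{\eps>0\}$, run in the time $\int\di s/\eps$. The slow time is Lebesgue measure on $\{\eps=0\}$, and the energy balance is the chain rule.

Several ingredients are taken from earlier work. The arclength formulation with a unit-ball constraint is due to~\cite{EM}; see also Negri~\cite{Ne} for normalized gradient flows. The inequality in~\eqref{eq:envelope}, and its use with an interpolation inequality to bound the length, are a form of the a-priori estimate of~\cite{MZ}. Knees~\cite{Kn} has a time-discrete version for the Lagrange multiplier. Our proof of the equality in~\eqref{eq:envelope} is the difference-quotient argument for the chain rule for convex functionals, cf.~\cite[Lemme~3.3]{Br}. Reparametrizing the unstable pieces as viscous flows is done in~\cite{MRS16} and by Knees and Thomas~\cite{KT}.

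The last paper is the closest to ours. It starts from an existence theorem for parametrized solutions and bounds the force through a separate regularity theory for the frozen viscous equation. Like~\cite{Kn}, it assumes that the initial force lies in $\Lrm^2$ and that the nonlinearity is of lower order on $\Wrm^{1,2}$, and neither is assumed in~\cite{RSV}. Our contribution is to use the one condition~\eqref{eq:max} at all levels of approximation, and to let the one identity~\eqref{eq:envelope} handle the compactness, the rough initial datum and the regularity of the transients. We use no result from the theory of rate-independent or doubly nonlinear equations.

Section~\ref{sc:main} states the results, and explains three slips in the wording of~\cite{RSV} that have to be corrected for the theorem to be true. Section~\ref{sc:curves} constructs the curve and Section~\ref{sc:twospeed} cuts it into a two-speed solution, which completes the proof of the main theorem. Section~\ref{sc:original} adds the original time scale and the parabolic approximation.

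\section{Setup and main results}\label{sc:main}

\subsection{Problem formulation}

All function spaces on $\Omega$ consist of $\R^m$-valued maps. We put
\[
  H:=\Lrm^2(\Omega),\qquad V:=\Wrm^{1,2}_0(\Omega),\qquad Y:=V\cap\Wrm^{2,2}(\Omega).
\]
The norm of $H$ is $\norm{\cdot}$, and $\dpr{\cdot,\cdot}$ denotes both its inner product and the duality between $V^*$ and $V$. The dissipation potential and the energies are
\begin{gather*}
  \Rcal_1(y):=\int_\Omega R_1(y)\dd x,\qquad
  \Wcal(y):=\int_\Omega\tfrac12\abs{\nabla y}^2+W_0(y)\dd x,\\
  \Ecal(t,y):=\Wcal(y)-\dpr{f(t),y},
\end{gather*}
with $\Wcal:=\infty$ outside $V$. For $y\in Y$ the force is $\sigma(t,y):=\Delta y-\DD W_0(y)+f(t)\in H$. The viscous and the rate-independent system are
\begin{align}
  \sigma(t,u_\lambda)-\lambda\dot u_\lambda&\in\partial\Rcal_1(\dot u_\lambda),\qquad u_\lambda(0)=u_0,\label{eq:visc}\\
  \sigma(t,u)&\in\partial\Rcal_1(\dot u).\label{eq:RI}
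\end{align}
A \emph{strong solution} of~\eqref{eq:visc} is a map $u_\lambda\in\Wrm^{1,2}(0,T;H)\cap\Lrm^\infty_\loc((0,T];Y)$ that satisfies it almost everywhere. We call $u$ a \emph{strong solution at $t$} of~\eqref{eq:RI} if $u$ is differentiable in $V$ at $t$, $u(t)\in Y$, and~\eqref{eq:RI} holds at $t$. A state $y\in Y$ is \emph{stable} at time $t$ if $\sigma(t,y)\in\partial\Rcal_1(0)$.

\subsection{Assumptions}\label{ssc:assume}

We work under the assumptions of~\cite{RSV}, omitting a growth bound on $\DD W_0$ that we do not need.
\begin{enumerate}[({A}1)]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded open set with $\Crm^{1,1}$-boundary.
\item $R_1\colon\R^m\to[0,\infty)$ is convex, positively $1$-homogeneous, and positive away from $0$. Thus $c_1\abs{v}\le R_1(v)\le c_2\abs{v}$ with $c_1,c_2>0$.
\item $W_0\in\Crm^2(\R^m;[0,\infty))$, and for some $q\in(1,\infty)$ and $C,\mu>0$,
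\[
  C^{-1}\abs{v}^q-C\le W_0(v)\le C(1+\abs{v}^q),\qquad \DD^2W_0(v)[w,w]\ge-\mu\abs{w}^2 .
\]
\item $f\in\Wrm^{1,\infty}(0,T;\Lrm^\infty(\Omega))$.
\item $u_0\in V\cap\Lrm^q(\Omega)$.
\end{enumerate}
The functional $\Wcal$ is continuous on $V\cap\Lrm^q$ and lower semicontinuous on $H$. By homogeneity, $\xi\in\partial\Rcal_1(y)$ means that $\dpr{\xi,\psi}\le\Rcal_1(\psi)$ for all $\psi\in H$, with equality for $\psi=y$. Consequently
\begin{equation}\label{eq:hom}
  \partial\Rcal_1(y)\subset\partial\Rcal_1(cy)\quad\text{for }c\ge0,\qquad
  \norm{\xi}_{\Lrm^\infty}\le c_2\quad\text{for }\xi\in\partial\Rcal_1(y).
\end{equation}
We use the compact embedding $Y\Subset V\cap\Crm(\overline\Omega)$ and linear elliptic regularity~\cite[Theorem~9.15, Lemma~9.17]{GT}: if $y\in V$ and $\Delta y\in\Lrm^r$ with $2\le r<\infty$, then
\begin{equation}\label{eq:CZ}
  \norm{y}_{\Wrm^{2,r}}\le C_r\norm{\Delta y}_{\Lrm^r}.
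\end{equation}
Finally, $\Var_{\Rcal_1}(u;I)$ is the supremum of $\sum_l\Rcal_1(u(t_l)-u(t_{l-1}))$ over finite increasing sequences in the interval $I$. If $\Jbb$ is the jump set of $u$, then
\[
  \Var_{\Rcal_1}(u;I\setminus\Jbb):=\Var_{\Rcal_1}(u;I)-\sum_{t\in\Jbb\cap I}\Rcal_1(u(t+)-u(t-)).
\]

\subsection{Main results}

Let $u\colon[0,T]\to V\cap\Lrm^q$ be bounded, with $u(0)=u_0$. Suppose that $u$ is left-continuous and of bounded variation in $\Lrm^1$. Set $E(t):=\Ecal(t,u(t))$, and read $0-$ as $0$ and $T+$ as $T$. Following~\cite{RSV}, we call $u$ a \emph{two-speed solution} for the load $f$ if the following conditions hold.
\begin{enumerate}[(I)]
\item\label{I} $E$ and $\Wcal(u)$ have bounded variation. The maps $E$ and $u\colon[0,T]\to\Lrm^1$ have the same countable jump set $\Jbb$, and all jumps of $E$ are negative.
\item\label{II} $u$ is a strong solution of~\eqref{eq:RI} at almost every $t$.
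\item\label{III} $u(t)$ is stable at time $t$ for almost every $t$.
\item\label{IV} To each $t_k\in\Jbb$ belong a countable, totally ordered set $\Ibb_k$ and \emph{transients} $v^i$, $i\in\Ibb_k$. Apart from the initial transient in~\ref{VII}, they satisfy $v^i\in\Lrm^\infty(\R;Y)$, $\partial_\theta v^i\in\Lrm^2(\R;V)$, and
\begin{equation}\label{eq:jump}
  \sigma(t_k,v^i)-\partial_\theta v^i\in\partial\Rcal_1(\partial_\theta v^i)\qquad\text{for a.e.\ }\theta\in\R .
\end{equation}
\item\label{V} The limits $v^i(\pm\infty)$ exist, $\Ecal(t_k,v^i(-\infty))>\Ecal(t_k,v^i(\infty))$, and $E(t_k\pm)=\Ecal(t_k,u(t_k\pm))$. List first $u(t_k-)$, then the pairs $v^i(-\infty),v^i(\infty)$ in the order of $\Ibb_k$, and last $u(t_k+)$. If $y$ precedes $\tilde y$ in this list, then
\[
  c_1\norm{\tilde y-y}_{\Lrm^1}\le\Ecal(t_k,y)-\Ecal(t_k,\tilde y).
\]
\item\label{VI} For $0\le a<b\le T$ with $b\notin\Jbb$,
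\[
  E(b)+\Var_{\Rcal_1}(u;[a,b]\setminus\Jbb)+\sum_{t_k\in\Jbb\cap[a,b]}\Diss_{\mathrm{jump}}(t_k)
  =E(a)-\int_a^b\dpr{\dot f,u}\dd t,
\]
where
\[
  \Diss_{\mathrm{jump}}(t_k):=\sum_{i\in\Ibb_k}\int_\R\norm{\partial_\theta v^i}^2+\Rcal_1(\partial_\theta v^i)\dd\theta .
\]
\item\label{VII} If $0\in\Jbb$, then this jump has a first transient $v^1$, and $v^1=u_0$ on $(-\infty,0]$. This \emph{initial transient} is continuous in $H$ and solves~\eqref{eq:jump} for $\theta>0$. It has the regularity in~\ref{IV} on $(\delta,\infty)$ for every $\delta>0$, and for $\delta=0$ if $u_0\in Y$.
\item\label{VIII} The closure in $\R\times\Lrm^1$ of the following set is connected:
\[
  \{(t,u(t)):t\notin\Jbb\}\cup\{(t_k,v^i(\theta)):t_k\in\Jbb,\ i\in\Ibb_k,\ \theta\in\R\}.
\]
\end{enumerate}
Condition~\ref{V} contains the chain of energy inequalities and the three $\Lrm^1$-estimates of~\cite{RSV}. The main theorem is~\cite[Theorem~2.2]{RSV}.

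\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A5)}. There are a non-decreasing Lipschitz map $\varphi\colon[0,T]\to[0,T]$ with $\varphi(0)=0$, $\varphi(T)=T$, and a two-speed solution $u$ for the load $\tilde f:=f\circ\varphi$. Moreover,
\begin{equation}\label{eq:reg}
  u\in\Lrm^\infty(0,T;\Wrm^{2,r}(\Omega))\cap\BV(0,T;V)\qquad\text{for all }r<\infty,
\end{equation}
and the pointwise derivative $\dot u$ belongs to $\Lrm^\infty(0,T;V)$.
\end{theorem}

The regularity asserted in~\cite{RSV} is membership in
\begin{equation}\label{eq:spaces}
\begin{gathered}
  \Lrm^a_\loc((0,T)\times\Omega),\qquad \Lrm^a_\loc(0,T;\Wrm^{1,r}_0),\qquad \Lrm^2_\loc(0,T;\Wrm^{2,r}),\\
  \Lrm^\infty(0,T;\Wrm^{1,2}\cap\Lrm^q),\qquad \Lrm^\infty_\loc(0,T;\Wrm^{2,2}),\qquad \BV(0,T;\Lrm^1)
\end{gathered}
\end{equation}
for $1\le a<\infty$ and $1\le r<2^*:=2d/(d-2)$. All of this follows from~\eqref{eq:reg}. As in~\cite{RSV}, the map $\varphi$ may have plateaus.

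The next two results correspond to~\cite[Corollary~2.3, Theorem~2.4]{RSV}. Set $\bar u(t):=u(\min\varphi^{-1}(t))$, and let $\bar\Jbb$ be its jump set. To $t_k\in\bar\Jbb$ we attach all transients of $u$ at times in $\varphi^{-1}(t_k)$; there may be none. If $\varphi^{-1}(t_k)$ has interior points, let $b^k$ be the restriction of $u$ to its interior, rescaled to $(0,1)$. This \emph{sliding path} solves~\eqref{eq:RI} with the frozen load $f(t_k)$. We put $\ell_k:=\Var_{\Rcal_1}(b^k;(0,1)\setminus\Jbb_{b^k})$, where $\Jbb_{b^k}$ is its jump set, and $\ell_k:=0$ if there is no sliding path.

\begin{corollary}\label{cor:original}
The map $\bar u$ satisfies~\eqref{eq:reg} and~\ref{I}--\ref{VI} for the load $f$, with $\ell_k$ added to $\Diss_{\mathrm{jump}}(t_k)$. It satisfies~\ref{VIII} once the points $(t_k,b^k(\theta))$ are included, and~\ref{VII} if $u_0$ is not stable.
\end{corollary}

\begin{theorem}\label{thm:approx}
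The solution in Theorem~\ref{thm:main} can be chosen so that there are $\lambda_j\downarrow0$ and strong solutions $u_j$ of~\eqref{eq:visc} with $\lambda=\lambda_j$ that have the following properties.
\begin{enumerate}[\upshape(a)]
\item $u_j\to\bar u$ strongly in the first two spaces of~\eqref{eq:spaces}, weakly in the third, and weakly* in the last three.
\item For every transient $v^i$ at $t_k\in\bar\Jbb$ there are times $t^j\to t_k$ with $u_j(t^j+\lambda_j\,\cdot\,)\to v^i$ in $\Wrm^{1,2}(I;V)$ for all compact intervals $I\subset\R$. For the initial transient we require $I\subset(0,\infty)$.
\item Weakly* as measures on $[0,T)$,
\begin{align*}
  \Rcal_1(\dot u_j)\dd t&\to\Var_{\Rcal_1}(\bar u;\,\cdot\setminus\bar\Jbb)
    +\sum_{t_k\in\bar\Jbb}\Bigl(\ell_k+\sum_{i\in\Ibb_k}\int_\R\Rcal_1(\partial_\theta v^i)\dd\theta\Bigr)\delta_{t_k},\\
  \lambda_j\norm{\dot u_j}^2\dd t&\to\sum_{t_k\in\bar\Jbb}\Bigl(\sum_{i\in\Ibb_k}\int_\R\norm{\partial_\theta v^i}^2\dd\theta\Bigr)\delta_{t_k}.
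\end{align*}
\end{enumerate}
\end{theorem}

These two supplements claim less at the end points than the statements in~\cite{RSV}: we assert~\ref{VII} for $\bar u$ only when $u_0$ is unstable, and we exclude $\theta\le0$ for the initial transient in~(b) and the time $T$ in~(c).

\subsection{An example}\label{ssc:example}

In three places the definition printed in~\cite{RSV} cannot be taken literally, and we have used the evident meaning.
\begin{enumerate}[(1)]
\item In~\ref{I}, the negative jumps are attributed to $\Wcal(u)$ instead of $E$.
\item In~\ref{IV}, the space is printed as $\Wrm^{1,2}(\R;V)$. This would force $v^i(\pm\infty)=0$, against the strict inequality in~\ref{V}, so only the derivative can be square integrable. Also, the initial transient cannot solve~\eqref{eq:jump} for $\theta<0$ if $u_0$ is unstable, and cannot be bounded in $Y$ if $u_0\notin Y$.
\item In~\ref{VIII}, the transients are plotted over the fast time $\theta$ instead of the jump time $t_k$.
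\end{enumerate}
The literal versions fail already for a convex energy.

\begin{example}
Let $m=1$, $R_1(v)=\abs v$, $W_0(v)=v^2/2$, $f\equiv2$ and $u_0=0$. The initial state is unstable. The transient starting from it solves $\partial_\theta v=\Delta v-v+1$, and increases strictly to the solution $v_\infty\in V$ of $-\Delta v_\infty+v_\infty=1$. By strict convexity, the two-speed solution consists of this transient and $u\equiv v_\infty$ on $(0,T]$. Here $\Wcal(u)$ jumps upwards and $v\notin\Lrm^2(0,\infty;V)$. The graph of $v$ over $\theta\geq0$ and the segment $[0,T]\times\{v_\infty\}$ are disjoint closed sets.
\end{example}

\section{Steepest-descent curves}\label{sc:curves}

\subsection{Two identities}

Extend $f$ continuously by constants outside $[0,T]$, and let $L$ be its Lipschitz constant as a map into $H$. Fix an orthonormal basis of $H$ consisting of Dirichlet eigenfunctions of $\Delta$. Let $X_n\subset Y$ be the span of the first $n$ of them, and let $X_\infty:=H$. For $\lambda\in[0,1]$, $\xi\in H$ and $n\in\N\cup\{\infty\}$ set
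\[
  Q_\lambda(\xi;a,y):=\lambda a+\dpr{\xi,y}-\Rcal_1(y),\qquad
  B_n:=\{(a,y)\in\R\times X_n:a^2+\norm y^2\le1\}.
\]

\begin{definition}\label{def:curve}
A \emph{$\lambda$-curve in $X_n$} is a $1$-Lipschitz map $(\tau,z)$ from $[0,\infty)$ into the Hilbert space $\R\times X_n$ such that:
\begin{enumerate}[(i)]
\item $\tau$ is non-decreasing, $\tau(0)=0$, and $z\in\Lrm^\infty_\loc((0,\infty);Y)\cap\Wrm^{1,2}_\loc((0,\infty);V)$;
\item $\Wcal(z(s))\to\Wcal(z(0))<\infty$ as $s\downarrow0$;
\item for almost every $s$, the velocity $(\tau'(s),z'(s))$ maximizes $Q_\lambda(\sigma(s);\cdot)$ over $B_n$, where $\sigma(s):=\sigma(\tau(s),z(s))$.
\end{enumerate}
We write $\eps(s)\ge\lambda$ for the maximal value, and $g:=f\circ\tau$.
\end{definition}

The maximal value is also the Lagrange multiplier of the constraint:
\begin{equation}\label{eq:KKT}
\begin{gathered}
  \eps\tau'=\lambda,\qquad \eps\bigl(1-(\tau')^2-\norm{z'}^2\bigr)=0,\\
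  \dpr{\sigma-\eps z',y}\le\Rcal_1(y)\quad\text{for all $y\in X_n$, with equality for $y=z'$.}
\end{gathered}
\end{equation}
Indeed, as $\Rcal_1$ is continuous, the sum rule for subdifferentials gives these relations with some $\kappa\ge0$ in place of $\eps$. They imply $\eps=Q_\lambda(\sigma;\tau',z')=\kappa((\tau')^2+\norm{z'}^2)=\kappa$. In particular,
\begin{equation}\label{eq:epssplit}
  \eps=\lambda\tau'+\eps\norm{z'}^2 .
\end{equation}

\begin{lemma}\label{lem:id}
Along a $\lambda$-curve, $\Wcal(z)$ and a representative of $\eps$ are locally absolutely continuous on $(0,\infty)$, and almost everywhere
\begin{align}
  \frac{\di}{\di s}\Wcal(z)&=\dpr{g,z'}-\Rcal_1(z')-\eps\norm{z'}^2,\label{eq:W}\\
  \eps'&=\dpr{g',z'}-\norm{\nabla z'}^2-\int_\Omega\DD^2W_0(z)[z',z']\dd x .\label{eq:eps}
\end{align}
\end{lemma}

\begin{proof}
Locally in $(0,\infty)$, the map $z$ is bounded in $\Lrm^\infty(\Omega)$ and of class $\Wrm^{1,2}$ in $V$. The ordinary chain rule therefore gives $\frac{\di}{\di s}\Wcal(z)=\dpr{g-\sigma,z'}$, which is~\eqref{eq:W} by~\eqref{eq:KKT}. It also gives
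\[
  \sigma'=\Delta z'-\DD^2W_0(z)z'+g'\in\Lrm^2_\loc((0,\infty);V^*).
\]
The function $\eps\le1+\norm\sigma$ is locally bounded. Use the maximizer at each of the points $s$ and $s+h$ as a competitor at the other. For $h>0$ and almost every $s$, this yields
\[
  \dpr{\sigma(s+h)-\sigma(s),z'(s)}\le\eps(s+h)-\eps(s)\le\dpr{\sigma(s+h)-\sigma(s),z'(s+h)}.
\]
Divide by $h$ and let $h\downarrow0$. Both bounds converge to $\dpr{\sigma',z'}$ in $\Lrm^1_\loc$, so this is the distributional derivative of $\eps$.
\end{proof}

From now on $\eps$ denotes the continuous representative. We also record~\eqref{eq:W} in the form
\begin{equation}\label{eq:E}
  \frac{\di}{\di s}\Ecal(\tau,z)=-\Rcal_1(z')-\eps\norm{z'}^2-\dpr{g',z}.
\end{equation}

\subsection{Uniform estimates}

\begin{lemma}\label{lem:est}
Let $(\tau,z)$ be a $\lambda$-curve in $X_n$ with $\Wcal(z(0))\le M$, and set $\Lambda:=\mu+L$. With a constant $C$ that depends only on $M$ and the data, and not on $\lambda$ or $n$, we have:
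\begin{enumerate}[\upshape(a)]
\item $\sup_s\Wcal(z(s))+\int_0^\infty\Rcal_1(z')+\eps\norm{z'}^2\dd s\le C$;
\item $\eps'+\norm{\nabla z'}^2\le\Lambda$ almost everywhere, and $\eps(s)\le C(s+1/s)$;
\item $\norm{z(s)}_{\Wrm^{2,2}}\le C(1+\eps(s))$ for all $s>0$;
\item if $\lambda>0$, then $\tau(s)\ge s/2-C$;
\item the limit $\eps(0):=\eps(0+)\in[0,\infty]$ exists, and it is finite if and only if $z(0)\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\int_0^\infty\norm{g'}\dd s\le LT$ and $\norm z\le C\Wcal(z)^{1/2}$. Integrating~\eqref{eq:E} and using Definition~\ref{def:curve}(ii), we get
\[
  \Wcal(z(s))+\int_0^s\Rcal_1(z')+\eps\norm{z'}^2\dd r\le C+C\max_{[0,s]}\Wcal(z)^{1/2},
\]
and (a) follows. In particular,~\eqref{eq:W} and~\eqref{eq:E} can be integrated from $s=0$.

(b) The first inequality follows from~\eqref{eq:eps}, since $\norm{z'}\le1$ and $\norm{g'}\le L$. Hence $\eps(s)\le\eps(r)+\Lambda s$ for $0<r<s$. Average over $r$, and note that $\int_0^s\eps\dd r\le s+C$ by~\eqref{eq:epssplit} and~(a).

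(c) Take $y=\Delta z\in X_n$ in~\eqref{eq:KKT}. Since $\DD W_0(z)-\DD W_0(0)\in V$, an integration by parts gives
\[
  (C+\eps)\norm{\Delta z}\ge\dpr{\sigma,\Delta z}\ge\norm{\Delta z}^2-\mu\norm{\nabla z}^2+\dpr{g-\DD W_0(0),\Delta z}.
\]
By (a) and~\eqref{eq:CZ}, this proves (c) for almost every $s$. Weak lower semicontinuity of the norm extends it to all $s>0$.

(d) We may assume $s\geq1$. By (b), $\int_1^s\norm{\nabla z'}^2\dd r\le\eps(1)+\Lambda s\le C_1s$. Since $\eps\ge\lambda>0$, the velocity has length one. Ehrling's lemma for $V\Subset H\subset\Lrm^1$ and the bound $\norm{z'}_{\Lrm^1}^2\le C\Rcal_1(z')$ then give
\[
  1\le\tau'+\norm{z'}^2\le\tau'+\frac1{2C_1}\norm{\nabla z'}^2+C\Rcal_1(z').
\]
Integrate over $(1,s)$ and use (a).

(e) The limit exists because $\eps(s)-\Lambda s$ is non-increasing. If it is finite, then $z(0)\in Y$ by~(c). Conversely, let $z(0)\in Y$. The convex functional $\Wcal+\frac\mu2\norm\cdot^2$ then has a subgradient in $H$ at $z(0)$, so $\Wcal(z(0))-\Wcal(z(h))=O(h)$ from above. By~\eqref{eq:epssplit} and~\eqref{eq:W}, $\int_0^h\eps\dd s=O(h)$, whence $\eps(0)<\infty$.
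\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:compact}
Let $(\tau_j,z_j)$ be $\lambda_j$-curves in $X_{n_j}$, where $0<\lambda_j\to\lambda$ and $n_j\to\infty$; the value $n_j=\infty$ is allowed. Suppose that $z_j(0)\to u_0$ in $V\cap\Lrm^q$. Then a subsequence converges, locally uniformly in $\R\times H$, to a $\lambda$-curve $(\tau,z)$ in $H$ with $z(0)=u_0$ and $\tau(s)\ge s/2-C$.
\end{proposition}

\begin{proof}
The curves are $1$-Lipschitz and the $z_j$ are bounded in $V\Subset H$. The Arzel\`a--Ascoli theorem gives a subsequence with a $1$-Lipschitz limit $(\tau,z)$, which inherits Lemma~\ref{lem:est}(d). Let $I\subset(0,\infty)$ be a compact interval. By Lemma~\ref{lem:est}(b),(c), the $z_j$ are bounded in $\Lrm^\infty(I;Y)\cap\Wrm^{1,2}(I;V)$. This gives Definition~\ref{def:curve}(i), as well as
\begin{equation}\label{eq:conv}
\begin{gathered}
  z_j\to z\ \text{in }V\cap\Crm(\overline\Omega)\quad\text{and}\quad\sigma_j\to\sigma\ \text{in }V^*,\quad\text{uniformly on }I,\\
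  (\tau_j',z_j')\rightharpoonup(\tau',z')\ \text{in }\Lrm^2(I;\R\times V).
\end{gathered}
\end{equation}
By~\eqref{eq:W}, $\Wcal(z_j(s))\le\Wcal(z_j(0))+Cs$. Hence $\Wcal(z(s))\le\Wcal(u_0)+Cs$, and lower semicontinuity gives Definition~\ref{def:curve}(ii).

Now fix $k\in\N$ and $(a,y)\in B_k$. For large $j$ this is a competitor for the $j$-th curve. By~\eqref{eq:conv} and the weak lower semicontinuity of $\int_I\Rcal_1$,
\begin{equation}\label{eq:usc}
  \int_IQ_\lambda(\sigma;\tau',z')\dd s\ge\limsup_{j\to\infty}\int_IQ_{\lambda_j}(\sigma_j;\tau_j',z_j')\dd s\ge\int_IQ_\lambda(\sigma;a,y)\dd s .
\end{equation}
As $I$ is arbitrary, $Q_\lambda(\sigma;\tau',z')\ge Q_\lambda(\sigma;a,y)$ almost everywhere. Letting $(a,y)$ run through a countable subset of $\bigcup_{k\in\N}B_k$ that is dense in $B_\infty$, we obtain Definition~\ref{def:curve}(iii).
\end{proof}

\begin{proposition}\label{prop:exist}
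For every $\lambda\in[0,1]$ there is a $\lambda$-curve in $H$ with $z(0)=u_0$ and $\tau(s)\ge s/2-C$.
\end{proposition}

\begin{proof}
The union of the $X_n$, $n\in\N$, is dense in $Y$, and $Y$ is dense in $V\cap\Lrm^q$. Choose $u_{0,n}\in X_n$ with $u_{0,n}\to u_0$ in $V\cap\Lrm^q$, and put $\lambda_n:=\max\{\lambda,1/n\}$.

For $(t,y)\in\R\times X_n$, the maximum of $Q_{\lambda_n}(\sigma(t,y);\cdot)$ over $B_n$ is positive. By homogeneity, the convex set of maximizers lies on the unit sphere, so it is a single point $F_n(t,y)$. Uniqueness and the compactness of $B_n$ make $F_n$ continuous. Since $F_n$ is also bounded, Peano's theorem gives a global $\Crm^1$-solution of
\[
  (\tau',z')=F_n(\tau,z),\qquad(\tau,z)(0)=(0,u_{0,n}).
\]
It has $\tau'>0$ by~\eqref{eq:KKT}, and is therefore a $\lambda_n$-curve in $X_n$. Apply Proposition~\ref{prop:compact}.
\end{proof}

\section{Construction of a two-speed solution}\label{sc:twospeed}

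Fix a $0$-curve $(\tau,z)$ in $H$ with $z(0)=u_0$ and $\tau$ unbounded. By~\eqref{eq:KKT}, almost everywhere
\begin{equation}\label{eq:limit}
  \sigma-\eps z'\in\partial\Rcal_1(z'),\qquad\text{and}\qquad\tau'=0,\ \norm{z'}=1\ \text{ where }\eps>0 .
\end{equation}

\subsection{Stable states}

\begin{lemma}\label{lem:stable}
If $s\ge0$ and $\eps(s)=0$, then $z(s)$ is stable at time $\tau(s)$, and $\norm{z(s)}_{\Wrm^{2,r}}\le C_r$ for all $r<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:est}(c), $z$ is bounded in $Y$ near $s$, so $\sigma$ is continuous in $V^*$ there. The inequality $\dpr{\sigma,y}\le\Rcal_1(y)+\eps\norm y$, $y\in V$, holds almost everywhere by~\eqref{eq:limit}, and hence at $s$. This is stability. Now $\norm{z(s)}_{\Lrm^\infty}\le C$ by Lemma~\ref{lem:est}(c), so~\eqref{eq:hom} bounds $\Delta z(s)=\sigma(s)+\DD W_0(z(s))-g(s)$ in $\Lrm^\infty$. Apply~\eqref{eq:CZ}.
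\end{proof}

If $\eps(0)=0$, we let the curve rest for one unit of $s$ before it starts, replacing it by $(\tau,z)(\max\{s-1,0\})$. By Lemmas~\ref{lem:stable} and~\ref{lem:est}(b),(c), this is again a $0$-curve, with $\eps=0$ on $[0,1]$. Define
\[
  S:=\min\tau^{-1}(T),\qquad Z:=\{s\in[0,S]:\eps(s)=0\}.
\]
The set $Z$ is closed. It contains $S$, since otherwise $\tau$ would be constant near $S$ by~\eqref{eq:limit}. Let $(a_i,b_i)$ be the countably many components of $(0,S)\setminus Z$. On each of them $\tau$ is constant. All $b_i$ and all $a_i>0$ lie in $Z$. A component with $a_i=0$ exists precisely when $\eps(0)>0$.

\subsection{Jump evolutions}

On $(a_i,b_i)$ let $\vartheta_i$ be a primitive of $1/\eps$. If $a_i=0$, then $1/\eps$ is bounded near $0$, and we normalize $\vartheta_i(0+)=0$. Let $s_i\colon\R\to[a_i,b_i]$ be the inverse of $\vartheta_i$, extended by $a_i$ to the left and by $b_i$ to the right of the range of $\vartheta_i$. We set
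\[
  v^i:=z\circ s_i .
\]

\begin{lemma}\label{lem:transient}
If $a_i>0$, then $v^i$ has the properties in~\ref{IV} at the time $\tau(a_i)$. If $a_i=0$, it has the properties of the initial transient in~\ref{VII}. In both cases $v^i(-\infty)=z(a_i)$, $v^i(\infty)=z(b_i)$, and
\begin{equation}\label{eq:diss}
  \int_\R\Rcal_1(\partial_\theta v^i)\dd\theta=\int_{a_i}^{b_i}\Rcal_1(z')\dd s,\qquad
  \int_\R\norm{\partial_\theta v^i}^2\dd\theta=\int_{a_i}^{b_i}\eps\norm{z'}^2\dd s>0 .
\end{equation}
\end{lemma}

\begin{proof}
On the range of $\vartheta_i$ we have $\partial_\theta v^i=(\eps z')\circ s_i$, so~\eqref{eq:jump} follows from~\eqref{eq:limit} and~\eqref{eq:hom}. Outside this range, $v^i$ rests at $z(a_i)$ or $z(b_i)$. These states are stable, and hence solve~\eqref{eq:jump}, except for $z(a_i)$ when $a_i=0$. The substitution $\di s=\eps\dd\theta$ gives~\eqref{eq:diss}, where positivity comes from $\norm{z'}=1$. It also gives
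\[
  \int\norm{\nabla\partial_\theta v^i}^2\dd\theta=\int\eps\norm{\nabla z'}^2\dd s
\]
over corresponding intervals. The regularity now follows from Lemma~\ref{lem:est}(b),(c),(e).
\end{proof}

\subsection{Collapsing the transients}

A \emph{clock} is a non-decreasing Lipschitz surjection $\pi\colon[0,S]\to[0,T]$ that is constant on each $(a_i,b_i)$ and satisfies $\tau=\varphi\circ\pi$ for some Lipschitz map $\varphi$. Given a clock, write $\pi^{-1}(t)=[\alpha(t),\beta(t)]$ and set
\[
  u(t):=z(\alpha(t)),\qquad\Jbb:=\{t:\text{$z$ is not constant on }\pi^{-1}(t)\}.
\]
For $t_k\in\Jbb$, let $\Ibb_k$ consist of the $i$ with $(a_i,b_i)\subset\pi^{-1}(t_k)$, ordered from left to right. Since $\norm{z'}=1$ on $(a_i,b_i)$, every $i$ belongs to some $\Ibb_k$.

\begin{proposition}\label{prop:clock}
For every clock, $u$ satisfies~\eqref{eq:reg} and~\ref{I}--\ref{V} for the load $\tilde f=f\circ\varphi$. It satisfies~\ref{VI} with $\int_{Z\cap\pi^{-1}(t_k)}\Rcal_1(z')\dd s$ added to $\Diss_{\mathrm{jump}}(t_k)$.
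\end{proposition}

\begin{proof}
Note that $\tilde f\circ\pi=g$, so that $E(t)$ is the value of $\Ecal(\tau,z)$ at $s=\alpha(t)$.

\proofstep{Regularity, \ref{III} and \ref{IV}.}
We have $u(0)=u_0$. For $t>0$, the point $\alpha(t)$ is positive and lies in no $(a_i,b_i)$, so it belongs to $Z$. Lemma~\ref{lem:stable} gives~\ref{III} and the bounds in $\Wrm^{2,r}$. By Lemma~\ref{lem:est}(b), $z'\in\Lrm^2(\min Z,S;V)$, whence $u\in\BV(0,T;V)$. Lemma~\ref{lem:transient} gives~\ref{IV}.

\proofstep{Conditions \ref{I} and \ref{V}.}
The functions $\Wcal(z)$ and $\Ecal(\tau,z)$ are absolutely continuous on $[0,S]$, and $\alpha$ is increasing. So $\Wcal(u)$ and $E$ have bounded variation. The one-sided limits of $u$ and $E$ at $t$ are the values of $z$ and $\Ecal(\tau,z)$ at $\alpha(t)$ and $\beta(t)$. On $\pi^{-1}(t)$ the load $g$ is constant. For $r_1\le r_2$ in this interval,~\eqref{eq:E} therefore gives
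\[
  \Ecal(\tau,z)(r_1)-\Ecal(\tau,z)(r_2)=\int_{r_1}^{r_2}\Rcal_1(z')+\eps\norm{z'}^2\dd s\ge c_1\norm{z(r_2)-z(r_1)}_{\Lrm^1}.
\]
Together with Lemma~\ref{lem:transient}, this proves~\ref{V}. It also shows that $E(t+)<E(t-)$ for $t\in\Jbb$, which forces $u(t+)\ne u(t-)$. At all other times $u$ and $E$ are continuous. This proves~\ref{I}.

\proofstep{Condition \ref{II}.}
Outside a null set $N\subset Z$, the map $z$ is differentiable in $V$ at each point of $Z$, with $\sigma\in\partial\Rcal_1(z')$. The set $\pi(N)$ is null because $\pi$ is Lipschitz. Hence, for almost every $t$, the monotone function $\alpha$ is differentiable at $t$ and $\alpha(t)\in Z\setminus N$. Then $\dot u(t)=\dot\alpha(t)\,z'(\alpha(t))$ with $\dot\alpha(t)\ge0$, and~\eqref{eq:hom} gives~\ref{II}.

\proofstep{Condition \ref{VI}.}
Let $\hat z$ be obtained from $z$ by affine interpolation across each interval $\pi^{-1}(t_k)$, $t_k\in\Jbb$. It is Lipschitz in $H$, and $\hat z'=z'$ almost everywhere outside these intervals. The curve $\hat z$ is $u$ with its jumps filled in by segments. This does not change the variation, because $\Rcal_1$ is subadditive in general and additive along a segment. Thus $\Var_{\Rcal_1}(u;[a,b])=\int_{\pi^{-1}([a,b])}\Rcal_1(\hat z')\dd s$ for $b\notin\Jbb$. Subtracting the segments, we obtain
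\begin{equation}\label{eq:var}
  \Var_{\Rcal_1}(u;[a,b]\setminus\Jbb)=\int_{\pi^{-1}([a,b]\setminus\Jbb)}\Rcal_1(z')\dd s .
\end{equation}
Now integrate~\eqref{eq:E} over $\pi^{-1}([a,b])$. The substitution $t=\pi(s)$ turns $\int\dpr{g',z}\dd s$ into $\int_a^b\dpr{\partial_t\tilde f,u}\dd t$. Outside $\pi^{-1}(\Jbb)$ we have $\eps=0$ almost everywhere, so the dissipation there is~\eqref{eq:var}. On $\pi^{-1}(t_k)$, the intervals $(a_i,b_i)$ contribute $\Diss_{\mathrm{jump}}(t_k)$ by~\eqref{eq:diss}, and the rest is the additional term.
\end{proof}

\subsection{The slow time scale}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $0\le\tau'\le1$, and $\tau'=0$ almost everywhere outside $Z$,
\begin{equation}\label{eq:tauZ}
  0\le\tau(r_2)-\tau(r_1)\le\abs{Z\cap[r_1,r_2]}\qquad\text{for }0\le r_1\le r_2\le S .
\end{equation}
In particular, $\abs Z\ge T$. Define
\[
  \pi(s):=\frac T{\abs Z}\,\abs{Z\cap[0,s]}.
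\]
By~\eqref{eq:tauZ}, $\tau=\varphi\circ\pi$ with a non-decreasing Lipschitz map $\varphi$, and $\varphi(0)=0$, $\varphi(T)=T$. So $\pi$ is a clock. Each set $Z\cap\pi^{-1}(t)$ is null, and Proposition~\ref{prop:clock} gives~\eqref{eq:reg} and~\ref{I}--\ref{VI} with no additional term.

If $\eps(0)=0$, then $[0,1]\subset Z$, so $\pi^{-1}(0)=\{0\}$ and $0\notin\Jbb$. Otherwise the component with $a_i=0$ provides the initial transient. This proves~\ref{VII}.

The set in~\ref{VIII} lies in the image of the continuous map $(\pi,z)\colon[0,S]\to\R\times\Lrm^1$. It contains the images of all $(a_i,b_i)$. It also contains the image of the interior of $Z$, where $\pi$ is strictly increasing. These open sets are together dense in $[0,S]$. The closure in~\ref{VIII} is therefore the whole image, which is connected.

Finally, almost everywhere on $Z$ we have $\pi'=T/\abs Z$ and $\eps'=0$, and hence $\norm{\nabla z'}^2\le\Lambda$. Include the exceptional points in the set $N$ above. Differentiating $\pi(\alpha(t))=t$ gives $\dot\alpha=\abs Z/T$, so $\norm{\nabla\dot u}\le\sqrt\Lambda\,\abs Z/T$ almost everywhere.
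\end{proof}

\section{The original time scale}\label{sc:original}

\begin{proof}[Proof of Corollary~\ref{cor:original}]
The function $\tau$ is itself a clock, and the associated process is $\bar u$. Apply Proposition~\ref{prop:clock}. The additional term in~\ref{VI} equals $\ell_k$, by~\eqref{eq:var} for the slow clock $\pi$. If $u_0$ is not stable, then $\eps(0)>0$ by Lemma~\ref{lem:stable}, which gives~\ref{VII}. The enlarged set in~\ref{VIII} is dense in the image of $(\tau,z)\colon[0,S]\to\R\times\Lrm^1$, as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $\lambda_j\downarrow0$, and take $\lambda_j$-curves $(\tau_j,z_j)$ in $H$ from Proposition~\ref{prop:exist}. Then $\tau_j'=\lambda_j/\eps_j$ is positive and continuous on $(0,\infty)$. The map $u_j:=z_j\circ\tau_j^{-1}$ satisfies $\lambda_j\dot u_j=(\eps_jz_j')\circ\tau_j^{-1}$. By~\eqref{eq:KKT} and Lemma~\ref{lem:est}, it is a strong solution of~\eqref{eq:visc}. By Proposition~\ref{prop:compact}, a subsequence of the curves converges to a $0$-curve $(\tau,z)$, which we use in Section~\ref{sc:twospeed}. The initial rest affects neither $\bar u$, nor the transients, nor the $\ell_k$, so we omit it here. Below, $I$ always denotes a compact interval.

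\proofstep{Proof of \textup{(a)}.}
We have $t\le\tau_j^{-1}(t)\le C$ for $t\le T$. Lemma~\ref{lem:est} therefore bounds $u_j$ in $\Lrm^\infty(0,T;V\cap\Lrm^q)$, in $\BV(0,T;H)$, and in $\Lrm^\infty(\delta,T;Y)$ for each $\delta>0$. It also gives
\[
  \int_\delta^T\norm{\lambda_j\nabla\dot u_j}^2\dd t\le\int_\delta^C\eps_j^2\norm{\nabla z_j'}^2\dd s\le C_\delta .
\]
As $\Delta u_j-\lambda_j\dot u_j$ is bounded in $\Lrm^\infty((\delta,T)\times\Omega)$, the estimate~\eqref{eq:CZ} bounds $u_j$ in $\Lrm^2(\delta,T;\Wrm^{2,r})$ for $r<2^*$. For all but countably many $t$, the set $\tau^{-1}(t)$ is a point, and $\tau_j^{-1}(t)$ converges to it. Then $u_j(t)\to\bar u(t)$ weakly in $Y$, and hence strongly in $\Wrm^{1,r}\cap\Crm(\overline\Omega)$. Dominated convergence and weak compactness give~(a).

\proofstep{Proof of \textup{(c)}.}
Testing with fixed competitors shows that $\liminf_j\eps_j\ge\eps$ almost everywhere. By Fatou's lemma and the first inequality in~\eqref{eq:usc}, $\int_I\eps_j\to\int_I\eps$ for $I\subset(0,\infty)$. With~\eqref{eq:conv} and~\eqref{eq:epssplit}, this implies
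\[
  \int_I\Rcal_1(z_j')\dd s\to\int_I\Rcal_1(z')\dd s,\qquad
  \int_I\eps_j\norm{z_j'}^2\dd s\to\int_I\eps\norm{z'}^2\dd s .
\]
No mass concentrates at $s=0$, because by~\eqref{eq:W}
\[
  \limsup_{j\to\infty}\int_0^\delta\Rcal_1(z_j')+\eps_j\norm{z_j'}^2\dd s\le\Wcal(u_0)-\Wcal(z(\delta))+C\delta,
\]
which tends to $0$ with $\delta$. The two measures on the left in~(c) are the push-forwards of $\Rcal_1(z_j')\dd s$ and $\eps_j\norm{z_j'}^2\dd s$ under $\tau_j$. Since $\tau_j\to\tau$ locally uniformly, they converge on $[0,T)$ to the push-forwards of $\Rcal_1(z')\dd s$ and $\eps\norm{z'}^2\dd s$ under $\tau$. These are the asserted limits, by~\eqref{eq:var} and~\eqref{eq:diss}.

\proofstep{Proof of \textup{(b)}.}
The functions $\eps_j(s)-\Lambda s$ are non-increasing, and $\eps$ is continuous. The convergence of the integrals thus implies $\eps_j\to\eps$ locally uniformly on $(0,\infty)$. Fix $c\in(a_i,b_i)$ and set
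\[
  t^j:=\tau_j(c)-\lambda_j\vartheta_i(c),\qquad
  \Theta_j(s):=\frac{\tau_j(s)-t^j}{\lambda_j}=\vartheta_i(c)+\int_c^s\frac{\di r}{\eps_j(r)} .
\]
Then $t^j\to t_k$, and $\Theta_j\to\vartheta_i$ on $(a_i,b_i)$. To the right of a zero $s_*$ of $\eps$ we have $\eps(r)\le\Lambda(r-s_*)$, so $1/\eps$ is not integrable there. Hence $\vartheta_i(a_i+)=-\infty$, except for the initial transient. By Fatou's lemma, also $\Theta_j(s)\to\infty$ for $s>b_i$. It follows that $\Theta_j^{-1}\to s_i$ uniformly on every $I=[\theta_1,\theta_2]$ as in~(b).

Put $v_j:=u_j(t^j+\lambda_j\,\cdot\,)=z_j\circ\Theta_j^{-1}$, $w_j:=\partial_\theta v_j$ and $e_j:=\eps_j\circ\Theta_j^{-1}$. Uniformly on $I$, we have $v_j\to v^i$ in $V\cap\Crm(\overline\Omega)$ and $e_j\to e:=\eps\circ s_i$. Since $\norm{w_j}^2=e_j^2-\lambda_j^2$ and $\norm{\partial_\theta v^i}=e$, the weak convergence $w_j\rightharpoonup\partial_\theta v^i$ in $\Lrm^2(I;H)$ is strong. Multiply~\eqref{eq:eps} by $\eps_j$, use $\eps_j\norm{g_j'}\le L\lambda_j$, and integrate:
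\[
  \int_I\norm{\nabla w_j}^2\dd\theta=\frac{e_j(\theta_1)^2-e_j(\theta_2)^2}2-\int_I\int_\Omega\DD^2W_0(v_j)[w_j,w_j]\dd x\dd\theta+O(\lambda_j).
\]
The limit $v^i$ satisfies the same identity without the error term, and the right-hand sides converge. So the norms in $\Lrm^2(I;V)$ converge, and $w_j\to\partial_\theta v^i$ strongly in that space.
\end{proof}

\end{document}
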